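\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{quoted}{Theorem (Gromov, Taubes)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}[1]{\mathbb{CP}^{#1}}
\newcommand{\Gro}[1]{\widetilde{\operatorname{Gr}}_2\left(#1\right)}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Dual Curves and Central Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McKay proved that the dual of a pseudocomplex structure on a 4-manifold
is pseudocomplex, and that a dual pair can both be almost complex only
if both are complex. We give a short proof. One Lie bracket and a
$2\times 2$ matrix take the place of Cartan's method of equivalence,
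and holomorphic coordinates are written down directly, as central
projections, without the Newlander--Nirenberg theorem. The same
coordinates show that a tame almost complex projective plane with
almost complex dual is the standard one.
\end{abstract}
\maketitle

\section{Introduction}

The lines through a point $a$ of the complex projective plane form a
curve in the dual plane, the \emph{pencil} of $a$. Joining a variable
point to $a$ gives a holomorphic map onto the pencil, and two of these
\emph{central projections} make an affine chart. So the complex
structure of the plane can be read off from its dual. What happens if
we start instead with a tame almost complex structure? Gromov
\cite{Gromov} showed that there are still lines, and that they still
form a 4-manifold. Every pseudoholomorphic curve then has a dual curve,
made up of its tangent lines. Can the dual curves be pseudoholomorphic
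too?

The answer, due to McKay \cite{McKayThesis,McKayDual}, has two parts,
both of them local. First, the dual curves always solve a first order
elliptic system, a \emph{pseudocomplex structure}, and duality is an
involution on such systems (Theorem~\ref{thm:dual} below). Second, if a
system and its dual are both almost complex, then both are complex
(Theorem~\ref{thm:rigid}). On the projective plane this leaves only the
standard structure (Theorem~\ref{thm:plane}).

I will prove these results by going back to central projection. Take a
point $x$ on a line $y$. The normal space of $y$ at $x$ is naturally
the same as the normal space of the pencil of $x$ at $y$. When points
and lines both form almost complex manifolds, this real plane acquires
two complex structures. Both commute with a certain matrix that has no
real eigenvalue, so they agree up to sign. It follows that central
projections are holomorphic, and two of them give a chart. The only
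analysis in the local proof is the existence of isothermal coordinates
on a surface.

\subsection{Earlier work}

Pseudocomplex structures come from Gromov \cite[2.4.E]{Gromov}.
Sikorav \cite{Sikorav} found the duality for tame projective planes
independently of McKay, and conjectured the second part. He also proved
that the dual plane is tame, which I will not discuss. The only earlier
proof of Theorem~\ref{thm:rigid} that I know is McKay's. It constructs
a $G$ structure, computes its structure equations and torsion (the
calculation is in \cite{McKayThesis}), compares the torsion of the two
dual structures, and differentiates the structure equations to show
that all of it vanishes. None of this is used here.

Several of my ingredients are known. That ellipticity is a self-dual
condition on a bilinear map appears in McKay's study of smooth
projective planes \cite{McKayPlanes}, so I claim no new idea in
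Theorem~\ref{thm:dual}. \v{C}ap and Eastwood \cite{CapEastwood}
extracted complex structures from the Lie bracket of an elliptic
4-plane field on a 6-manifold, and Lemma~\ref{lem:algebra} is a version
of their first step. I do not need their almost complex structure on
the 6-manifold, or their test for its integrability. Duval \cite{Duval}
used central projections in tame almost complex planes, and showed that
they are quasiconformal on pseudoholomorphic disks.
Lemma~\ref{lem:spread} belongs to the theory of Gluck and Warner
\cite{GluckWarner}, and the last step of Theorem~\ref{thm:plane} is a
case of Breitsprecher's theorem \cite{Breitsprecher} that holomorphic
projective planes are classical; both are proved below. What I believe
to be new is the argument of Section~\ref{sec:rigid}.

\section{Linear algebra}

\subsection{Ellipticity}

All manifolds and maps are smooth. Write $\Gro{T}$ for the Grassmannian
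of oriented 2-planes in a four-dimensional vector space $T$. The
velocity of a moving plane $P(t)$ is the linear map
\begin{equation}\label{eqn:velocity}
\dot P : P \to T/P, \qquad \dot P\, a = \dot a \bmod P,
\end{equation}
where $a(t)$ is any vector moving in $P(t)$. An immersed surface in
$\Gro{T}$ is an \emph{elliptic line congruence} if each of its nonzero
tangent vectors is an invertible map $P \to T/P$.

A \emph{pseudocomplex structure} on a 4-manifold $X$ is a
six-dimensional fiber subbundle $E \subset \Gro{TX}$ whose fibers are
elliptic line congruences. The fibers need not be compact. An
\emph{$E$ curve} is an oriented immersed surface in $X$ whose tangent
planes lie in $E$. We call $E$ \emph{almost complex} if its planes are
complex lines, with their complex orientations, for some almost complex
structure on $X$. We call it \emph{complex} if that structure has local
holomorphic coordinates.

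\subsection{Products without zero divisors}

\begin{lemma}\label{lem:algebra}
Let $V,H,Q$ be two-dimensional real vector spaces, and let
$b : V \times H \to Q$ be bilinear, with $b(v,h) \ne 0$ whenever
$v \ne 0$ and $h \ne 0$. Then there are complex structures on $V,H,Q$
making $b$ complex bilinear. Up to a common sign,
\begin{enumerate}
\item those on $H$ and $Q$ are the only ones making every $b(v,\cdot)$
complex linear;
\item those on $V$ and $Q$ are the only ones making every $b(\cdot,h)$
complex linear.
\end{enumerate}
An orientation of $H$ fixes the sign, and the structures then depend
smoothly on $b$.
\end{lemma}

\begin{proof}
Take a basis $v_1,v_2$ of $V$, and put $A_j = b(v_j,\cdot)$ and
$B = A_2A_1^{-1}$. The map $A_2 - tA_1 = b(v_2-tv_1,\cdot)$ is
invertible for every real $t$, so $B$ has no real eigenvalue. The
endomorphisms of $Q$ commuting with $B$ therefore form the field
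$\R[B] \cong \C$. Now $A_1$ and $A_2$ are complex linear for complex
structures $J_H,J_Q$ just when $J_H = A_1^{-1}J_QA_1$ and $J_Q$
commutes with $B$. There are exactly two solutions,
\[
J_Q = \pm\frac{B - \frac12\tr B}{\sqrt{\det B - \frac14(\tr B)^2}},
\]
which proves (1). For either one, $v \mapsto b(v,\cdot)$ is an
injection $V \to \Lin_{\C}(H,Q)$, hence an isomorphism, and we give $V$
the complex structure that makes it complex linear. Exchanging $V$ and
$H$ in (1) gives (2). Smoothness is visible in the formula.
\end{proof}

\section{Dual curves}\label{sec:dual}

\subsection{Families of curves}

Let $E$ be a pseudocomplex structure on $X$. A \emph{four-parameter
family} of $E$ curves is a diagram
\[
\xymatrix{
& Z^6 \ar[dl]_{\lambda} \ar[dr]^{\rho} & \\
X^4 & & Y^4
}
\]
in which $\rho$ is a submersion with oriented fibers, and $\lambda$
immerses each fiber as an $E$ curve. Think of $z \in Z$ as a curve
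$y=\rho(z)$ with a marked point $x=\lambda(z)$. Put
\[
V = \ker\lambda', \qquad H = \ker\rho', \qquad
P_z = \lambda'(H_z) \subset T_xX, \qquad
P^*_z = \rho'(V_z) \subset T_yY .
\]
As in \cite{McKayDual}, we always assume that $z \mapsto P_z$ is a
local diffeomorphism $Z \to E$. Then $\lambda$ is a submersion, and $V$
and $H$ are 2-plane fields with $V \cap H = 0$. Let
\[
\Theta = V \oplus H, \qquad Q = TZ/\Theta .
\]
Since $\Theta$ is the preimage of $P$ under $\lambda'$ and of $P^*$
under $\rho'$, these two maps give identifications
\begin{equation}\label{eqn:identify}
H_z = P_z, \qquad V_z = P^*_z, \qquad
T_xX/P_z = Q_z = T_yY/P^*_z .
\end{equation}

\subsection{The bracket}

The Lie bracket of sections of $\Theta$, taken modulo $\Theta$, is a
tensor $L : \Theta \times \Theta \to Q$. It vanishes on $V \times V$
and on $H \times H$, because $V$ and $H$ are tangent to fibers. Let $b$
be its restriction to $V \times H$.

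\begin{lemma}\label{lem:bracket}
Under \eqref{eqn:identify}, the velocity of $P_z$ as $z$ moves along a
fiber of $\lambda$ with velocity $v$ is $b(v,\cdot)$. The velocity of
$P^*_z$ as $z$ moves along a fiber of $\rho$ with velocity $h$ is
$-b(\cdot,h)$.
\end{lemma}

\begin{proof}
Take local coordinates $(x,t)$ on $Z$ with $\lambda(x,t)=x$, and extend
$v$ to a vector field with constant coefficients. If $h$ is a section
of $H$, then $a = \lambda'(h)$ is a vector moving in $P_z$, and
$\lambda'[v,h]$ is the derivative of $a$ along $v$. Compare with
\eqref{eqn:velocity}. For the second statement, exchange $\lambda$ and
$\rho$.
\end{proof}

The map $Z \to E$ identifies $V_z$ with a tangent plane to a fiber of
$E$. So ellipticity says exactly that
\begin{equation}\label{eqn:nozero}
b(v,h) \ne 0 \quad \text{whenever } v \ne 0 \text{ and } h \ne 0 .
\end{equation}
As $H$ is oriented, Lemma~\ref{lem:algebra} makes $V,H,Q$ into complex
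line bundles. We call these their \emph{canonical} complex structures,
and orient $P^*_z = V_z$ accordingly. On $\Theta = V \oplus H$ the
bracket
\[
L(v+h,\tilde v+\tilde h) = b(v,\tilde h) - b(\tilde v,h)
\]
is then a nonzero alternating complex bilinear form on a complex
2-plane. It vanishes on a pair of vectors just when they are complex
linearly dependent.

A \emph{parameterized curve} is a map from a Riemann surface to $Z$
whose derivative takes values in $\Theta$ and is complex linear. This
agrees with the notion of parameterized $E$ curve in \cite{McKayDual}.
Indeed, the complex structure $J$ on $\Theta$ used there preserves $V$,
gives $\Theta/V = P$ its orientation, and makes $L$ complex bilinear
for some complex structure on $Q$. Only one $J$ does this:
Lemma~\ref{lem:algebra}(1) determines the structure on $Q$, and then
$L(J\xi,\cdot) = iL(\xi,\cdot)$ determines $J$.

\subsection{Duality}

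\begin{theorem}\label{thm:dual}
The map $z \mapsto P^*_z$ is an immersion $Z \to \Gro{TY}$. Near each
point of $Z$, its image is a pseudocomplex structure $E^*$ on an open
subset of $Y$. The fibers of $\lambda$ form a four-parameter family of
$E^*$ curves, whose dual structure is $E$. The structures $E$ and $E^*$
have the same parameterized curves in $Z$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:bracket} and \eqref{eqn:nozero}, the map immerses
each fiber of $\rho$ as an elliptic line congruence. It covers the
submersion $\rho$, so it is an immersion, and locally an embedding onto
a fiber subbundle. The map $\rho$ immerses the fibers of $\lambda$ with
tangent planes $P^*_z$, so these are $E^*$ curves. Finally, exchanging
$\lambda$ and $\rho$ exchanges $P$ and $P^*$, and leaves $\Theta$, $L$
and the canonical complex structures as they were.
\end{proof}

An $E$ curve $C$ whose tangent planes lie in the image of $Z \to E$
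lifts locally to a surface $S \subset Z$, by following its tangent
planes. Its \emph{dual curve} is $\rho|_S$.

\begin{corollary}\label{cor:curves}
Wherever the dual of an $E$ curve is immersed, it is an $E^*$ curve,
with tangent planes $P^*_z$, and its dual is the original curve.
\end{corollary}

\begin{proof}
The lift $S$ is tangent to $\Theta$, since $\lambda'(T_zS) = P_z$.
Brackets of vector fields tangent to $S$ are tangent to $S$, so $L$
vanishes on $TS$, and each $T_zS$ is a complex line. Where $\rho|_S$ is
an immersion, $\rho'$ takes this line isomorphically onto
$\Theta_z/H_z = P^*_z$. So $S$ is also the lift of the $E^*$ curve
$\rho|_S$.
\end{proof}

\section{Dual pairs of almost complex structures}\label{sec:rigid}

Throughout this section, suppose that the planes $P_z$ and $P^*_z$ are
complex lines, with their complex orientations, for almost complex
structures $J_X$ on $X$ and $J_Y$ on $Y$. A map is \emph{holomorphic}
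if its derivative is complex linear.

\begin{proposition}\label{prp:incidence}
There is an almost complex structure on $Z$ for which $\lambda$ and
$\rho$ are both holomorphic.
\end{proposition}

\begin{proof}
Along a fiber of $\lambda$, the plane $P_z$ moves through complex lines
in a fixed complex vector space $T_xX$. If $a(t)$ moves in $P(t)$, then
so does $J_Xa(t)$, so the velocity \eqref{eqn:velocity} is complex
linear. By Lemma~\ref{lem:bracket}, every $b(v,\cdot)$ is complex
linear for the structures that $J_X$ induces on $H$ and $Q$. By
Lemma~\ref{lem:algebra}, these are the canonical structures. In the
same way, $J_Y$ induces the canonical structures on $V$ and $Q$. Hence
the identification $T_xX/P_z = T_yY/P_z^*$ is complex linear.

The derivative of $(\lambda,\rho) : Z \to X \times Y$ is injective, and
takes $T_zZ$ into
\[
\left\{ (\xi,\eta) \in T_xX \oplus T_yY \;\middle|\;
\xi \bmod P_z = \eta \bmod P^*_z \right\}.
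\]
This is a complex subspace of real dimension six, so it is the image of
$T_zZ$. Pull its complex structure back to $T_zZ$.
\end{proof}

\begin{lemma}[Central projection]\label{lem:project}
Let $z \in Z$, and let $D \subset Y$ be an embedded $J_Y$ holomorphic
curve through $y = \rho(z)$ with $T_yD \ne P^*_z$. Then $\lambda$
restricts to $W = \rho^{-1}D$ as a local diffeomorphism at $z$, and
\[
f = \rho \circ (\lambda|_W)^{-1}
\]
is a holomorphic submersion from a neighborhood of $x = \lambda(z)$ to
$D$, with $\ker f'(x) = P_z$.
\end{lemma}

\begin{proof}
Since $\rho$ is a holomorphic submersion, $W$ is a four-dimensional
almost complex submanifold of $Z$, and $\rho : W \to D$ is a
holomorphic submersion with kernel $H$. The distinct complex lines
$T_yD$ and $P_z^* = \rho'(V_z)$ meet only at $0$, so
$T_zW \cap V_z = 0$. Thus $\lambda|_W$ is a holomorphic local
diffeomorphism at $z$.
\end{proof}

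\begin{theorem}\label{thm:rigid}
If $E$ and $E^*$ are both almost complex near a point of $Z$, then both
are complex near that point.
\end{theorem}

\begin{proof}
Shrink $Z$ to a neighborhood on which the hypothesis holds, and replace
$X$ and $Y$ by its images. Take any $x \in X$, and any $z$ over $x$.
The plane $P^*$ is not constant along the fiber of $\rho$ through $z$,
so this fiber contains a point $\tilde z$ with
$P^*_{\tilde z} \ne P^*_z$. A small piece of the fiber of $\lambda$
through $\tilde z$ is embedded by $\rho$ as a $J_Y$ holomorphic curve
$D$ through $\rho(z)$, tangent there to $P^*_{\tilde z}$. By the
existence of isothermal coordinates \cite{Chern}, $D$ is a Riemann
surface. So Lemma~\ref{lem:project} gives a holomorphic function $f_1$
near $x$ with $\ker df_1(x) = P_z$.

Repeat this with another point over $x$, at which the plane $P$ is
different, to get a function $f_2$. The differentials of $f_1$ and
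$f_2$ have different kernels at $x$, so $(f_1,f_2)$ is a holomorphic
chart near $x$. The same argument applies to $Y$.
\end{proof}

By Proposition~\ref{prp:incidence}, $Z$ is then an immersed complex
hypersurface in $X \times Y$, so the family of curves is itself
holomorphic.

A reader who is willing to use the Newlander--Nirenberg theorem can
finish from Proposition~\ref{prp:incidence} in another way. Holomorphic
maps intertwine Nijenhuis tensors. For $h \in H_z$ and
$\zeta \in T_zZ$, we get $\rho'N_Z(h,\zeta) = N_Y(0,\rho'\zeta) = 0$,
so $N_Z(h,\zeta) \in H_z$, and so $N_X(P_z,T_xX) \subset P_z$. As $N_X$
is alternating and conjugate linear in each argument, and
$\dim_{\C} T_xX = 2$, its whole image lies in $P_z$. Two different
planes $P_z$ over $x$ force $N_X = 0$.

\section{The projective plane}

\subsection{The dual plane}

Call a pseudocomplex structure \emph{proper} if its fibers are compact
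and connected, and \emph{tame} if some symplectic form is positive on
all of its planes. To speak of the dual plane at all we need lines, and
like McKay I take them from Gromov \cite[2.4.A, 2.4.E]{Gromov}, together
with the uniqueness of symplectic structures on $\CP{2}$ due to Taubes
\cite{Taubes}. A detailed account is in
\cite[2.E, 2.F, 3.A]{Sikorav}.

\begin{quoted}
Let $E$ be a tame proper pseudocomplex structure on $X = \CP{2}$. Call
an embedded sphere a \emph{line} if it is an $E$ curve and generates
$H_2(X,\mathbb{Z})$. The lines form a compact 4-manifold $Y$. Two
distinct points lie on exactly one line, and two distinct lines meet at
exactly one point, transversely. The manifold $Z$ of pointed lines is
mapped diffeomorphically to $E$ by taking tangent planes.
\end{quoted}

So Section~\ref{sec:dual} applies to the family of lines.

\begin{lemma}\label{lem:spread}
Let $s \mapsto P(s)$ immerse a compact connected surface in $\Gro{T}$
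as an elliptic line congruence. Then $P(s) \cap P(\tilde s) = 0$
whenever $s \ne \tilde s$.
\end{lemma}

\begin{proof}
Map the pairs $(s,a)$ with $0 \ne a \in P(s)$ to $T$ by
$(s,a) \mapsto a$. For fixed $s$, the derivative is the inclusion of
$P(s)$. Modulo $P(s)$, it is $\dot s \mapsto \dot P\,a$, which is
injective by ellipticity. So the map is a local diffeomorphism. Over
the unit sphere of a Euclidean norm, it restricts to a local
diffeomorphism from a compact connected circle bundle to $S^3$. This is
a covering map, hence a bijection.
\end{proof}

\begin{corollary}
The dual structure $E^*$ is a globally defined proper pseudocomplex
structure on the dual plane $Y$.
\end{corollary}

\begin{proof}
The fibers of $\rho$ are spheres, so by Lemma~\ref{lem:spread} the
immersion $z \mapsto P^*_z$ of the compact manifold $Z$ is injective.
\end{proof}

\subsection{Affine coordinates}

The dual of a point $a \in X$ is its pencil
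$D_a = \rho(\lambda^{-1}a)$, an embedded sphere in $Y$. Every $P^*_z$
is tangent to a pencil. Every $P^*_z$ is also tangent to the dual of a
germ of an $E$ curve. To see this, recall that there are germs of $E$
curves with any 2-jet compatible with the equation
\cite[2.A]{Sikorav}, and take one that is tangent at $x$ to the line
$y$ but has a different 2-jet. Its lift has $T_zS \ne H_z$, so its dual
is immersed, and Corollary~\ref{cor:curves} applies. It therefore makes
no difference in the next theorem whether we test the duals of points
or the duals of germs of curves.

\begin{theorem}\label{thm:plane}
Let $J_X$ be a tame almost complex structure on $X = \CP{2}$. Suppose
that the dual plane $Y$ has an almost complex structure $J_Y$ for which
the dual curves are pseudoholomorphic. Then $(X,J_X)$ is biholomorphic
to the standard complex projective plane, by a map taking lines to
lines.
\end{theorem}

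\begin{proof}
Every $P^*_z$ is $J_Y$ invariant. As $Z$ is connected, after replacing
$J_Y$ by $-J_Y$ if necessary, they all have their complex orientations.
By Theorem~\ref{thm:rigid}, $X$ and $Y$ are complex surfaces. Lines and
pencils are holomorphic spheres, so are copies of $\CP{1}$.

Let $f_a : X \setminus \{a\} \to D_a$ send $x$ to the line $y$ through
$x$ and $a$. By Lemma~\ref{lem:spread},
$T_yD_a = P^*_{(a,y)} \ne P^*_{(x,y)}$. The map provided by
Lemma~\ref{lem:project} sends each point near $x$ to a line through
that point and $a$, so it is $f_a$. Hence $f_a$ is a holomorphic
submersion.

Take distinct points $a_1,a_2$ on a line $\ell$. Identify each
$D_{a_j}$ with $\C \cup \{\infty\}$ so that $\ell$ is $\infty$, and
write $f_j$ for $f_{a_j}$. Then $f_j$ is a holomorphic function on
$X \setminus \ell$, and $1/f_j$ vanishes simply along
$\ell \setminus \{a_j\}$. On $X \setminus \ell$, put
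\[
F = [1 : f_1 : f_2].
\]
Near a point of $\ell$ other than $a_2$, the function $u = 1/f_2$
defines $\ell$, and $F = [u : uf_1 : 1]$. Here $uf_1$ is holomorphic
except perhaps at $a_1$, where it extends by Hartogs's theorem. Near
$a_2$, exchange the indices. So $F$ extends to a holomorphic map
$X \to \CP{2}$, which pulls the line at infinity back to $\ell$ with
multiplicity one.

Any line other than $\ell$ meets $\ell$ once, transversely. So $F$ has
degree one on it, and maps it isomorphically onto a projective line. In
particular, $F$ separates any two points that are not both on $\ell$.
Suppose that $F(p)=F(q)$ for distinct points $p,q \in \ell$, and pick
$o \notin \ell$. The lines $op$ and $oq$ are mapped onto the same
projective line, so a third point of $op$ has the same image as some
point of $oq$. These two points are distinct and not both on $\ell$, a
contradiction. Thus $F$ is an injective holomorphic map between compact
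connected complex surfaces, hence a biholomorphism. It takes $\ell$ to
the line at infinity.
\end{proof}

\end{document}
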